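# ON THE STEEPEST SPECTRAL LAW OF 2D-TURBULENCE IN SHELL MODELS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the shell models of 2D-turbulence in which Frick and Aurell measured a spectrum $k^{-3.05}$, and conjectured this law to be universal. We prove that Kraichnan's $k^{-3}$-law, summed over octaves, is a lower bound in all these models. With white-noise forcing, every stationary state holds a mean enstrophy of at least $c\,\epsilon^{2/3}$ per octave, where $\epsilon$ is the enstrophy flux and $c$ is independent of viscosity. No closure and no assumption on intermittency is used. A spectrum $k^{-3-\alpha}$ with $\alpha>0$ requires a prefactor growing as a power of the Reynolds number, so the conjectured law cannot be an asymptotic one. Exact steady solutions show that our bound has the optimal order. We also bound the Kolmogorov–Kraichnan constant from below, within a factor 2.5 of the best possible value.

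## 1 Introduction

A shell model represents all the Fourier modes in an octave around $k_n=2^n$ by a single amplitude $U_n$. For two-dimensional flow, the couplings are chosen to conserve both the energy $\sum|U_n|^2$ and the enstrophy $\Omega=\sum|\omega_n|^2$, where $\omega_n=k_nU_n$. Kraichnan's law $E(k)\sim\epsilon^{2/3}k^{-3}$ [1] then says that all inertial shells hold the same enstrophy:

$$\langle|\omega_n|^2\rangle\approx C\,\epsilon^{2/3}.\tag{1}$$

Frick and Aurell [2] simulated the models of [3], and found (1) multiplied by $2^{-\alpha n}$, with $\alpha=0.05\pm0.01$ for every choice of interactions they tried. They conjectured that this law holds for a wide class of models with two quadratic integrals.

Aurell et al. [4] later argued that the observed state is near a local statistical equilibrium. Assuming Fourier's law, they obtained $\langle|\omega_n|^2\rangle\propto[\epsilon(n_d-n)]^{2/3}$, where $n_d$ is the dissipative shell, so that the correction to the slope would be pre-asymptotic. This picture was developed in [5, 6] and is still the accepted one [7], but it rests on heuristics and simulations. Rigorous work on these models has dealt with regularity, attractors and invariant measures [8, 9]. Spectral bounds are known for the dyadic model, where a sign condition is available [10]. For the 2D Navier–Stokes equations, flux estimates restrict the slope of an assumed power law [11, 12]. We know of no earlier proof of either half of (1) for the randomly forced models of [2].

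There are two obstacles to proving the lower half. First, the flux is cubic and the spectrum quadratic, so rare bursts might carry the flux while hardly showing in the spectrum. Secondly, adding up the flux through $n$ shells gives only $\langle\Omega^{3/2}\rangle\gtrsim\epsilon n$, which suggests an enstrophy of order $n^{2/3}$ rather than $n$. A single narrow packet running through the shells would behave in this way.

The second conservation law removes both obstacles, since a packet cannot move to higher shells without leaving its energy behind. We turn this remark into a one-sided differential inequality, and treat it by the barrier method familiar from Hamilton–Jacobi equations [13]. As in the work on Batchelor's law for a passive scalar [14], the main bound concerns the cumulative spectrum.

## 2 Shell model with two quadratic integrals

Written for the shell vorticities, the equations of [2] are

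$$\dot\omega_n=i\sum_{j=1}^{J}t_j\Big\{a_j\,\omega^*_{n+j}\omega^*_{n+j+1}-\omega^*_{n-j}\omega^*_{n+1}+(1-a_j)\,\omega^*_{n-j-1}\omega^*_{n-1}\Big\}-\nu k_n^2\omega_n+f_n,\tag{2}$$

where $a_j=3/(4^{j+1}-1)$, and $t_j=2^{j-1}T_j$ in terms of the coefficients $T_j$ of [2]. Here $n\ge0$, and amplitudes with negative index are zero. The chain may be infinite or truncated. The $t_j$ are arbitrary real numbers, not all zero, and we put $\bar t_l=\max_{j\ge l}|t_j|$. The case $J=1$ is the two-dimensional Gledzer–Ohkitani–Yamada (GOY) model. The real model is the restriction to $\omega_n=-iv_n$ with $v_n$ real.

Let $z_n=|\omega_n|^2$. The triad $(p,q,r)=(p,\,p+j,\,p+j+1)$ changes $z_p,z_q,z_r$ at the rates

$$a_j\Theta_{p,j},\qquad-\Theta_{p,j},\qquad(1-a_j)\Theta_{p,j},\qquad\text{where }\Theta_{p,j}=2t_j\,\mathrm{Im}(\omega_p\omega_q\omega_r).$$

It conserves enstrophy because these rates add up to zero. It conserves energy because $4^{-q}=a_j4^{-p}+(1-a_j)4^{-r}$.

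We measure the spectrum by

$$H_n=\frac34\sum_{m\ge n}4^{n-m}z_m=\frac34\,k_n^2\sum_{m\ge n}|U_m|^2 .$$

This is an average of shell enstrophies with weights of sum one, so (1) corresponds to $\langle H_n\rangle\approx C\epsilon^{2/3}$. The cumulative spectrum is

$$G_n=H_1+\dots+H_n=\sum_{m}g_{n,m}z_m,\qquad g_{n,m}=\min(1,4^{n-m})-4^{-m}.\tag{3}$$

We have $0=G_0\le G_n\le\Omega$ and $z_n\le\frac43H_n$. Since $g_{n,0}=0$, the zeroth shell does not contribute.

Let $\Pi_n$ be the rate at which the nonlinear terms decrease $G_n$. It is the enstrophy flux minus $k_n^2$ times the energy flux, a combination known from arguments of Fjørtoft's type [15, 16].

**Lemma 1.** *For $n>J$,*

$$|\Pi_n|\le\frac8{\sqrt3}\,H_n\sum_{l=1}^{J}\bar t_l\sqrt{H_{n-l}}.\tag{4}$$

*Proof.* The weight $g_{n,m}$ is an affine function of $4^{-m}$ on each of the ranges $m\le n$ and $m\ge n$. By the two conservation laws, a triad contributes only if $p<n\le q$. Let $p=n-l$, with $1\le l\le j$. Then $g_{n,p}$ is smaller by $4^l-1$ than the continuation of the affine function that gives $g_{n,q}$ and $g_{n,r}$. Hence

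$$\Pi_n=\sum_{j=1}^J\sum_{l=1}^{j}a_j(4^l-1)\,\Theta_{n-l,j}.\tag{5}$$

Put $b=j-l$, so that $q=n+b$. We have $a_j(4^l-1)\le\frac34\,4^{-b}$ and $|\omega_q\omega_{q+1}|\le z_q+\frac14z_{q+1}$. Therefore

$$|\Pi_n|\le\frac32\sum_l\bar t_l|\omega_{n-l}|\sum_{b\ge0}4^{-b}\big(z_{n+b}+\tfrac14z_{n+b+1}\big)\le4H_n\sum_l\bar t_l|\omega_{n-l}| .$$

Finally, $|\omega_{n-l}|\le(\frac43H_{n-l})^{1/2}$. ∎

The essential point is that (4) contains only the *backward* increments $H_m=G_m-G_{m-1}$ with $m\le n$.

## 3 Analytical results

The force on the zeroth shell is arbitrary; for instance, it may be the friction $f_0=-F\omega_0$ used in [2]. Otherwise the force acts only on the shells $1\le m\le n_f$, and is of one of two kinds.

**(a) White noise.** Here $f_m\,dt=\sigma_m\,d\beta_m$. The $\beta_m$ are independent Brownian motions, in the complex plane or along a line, with $\langle|\beta_m(t)|^2\rangle=t$. We put $P=\sum_m(1-4^{-m})\sigma_m^2$.

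**(b) An ordinary force.** It may be random or not, and is jointly stationary with the solution. We put $P=2\sum_m(1-4^{-m})\mathrm{Re}(\omega_m^*f_m)$, and suppose $\langle P^2\rangle<\infty$.

A *stationary state* is a solution whose law is invariant under time shifts, with paths continuous in $\ell^2$ and $\langle\Omega\rangle<\infty$. In case (a) it is non-anticipating. We do not assume that it is unique or ergodic. We also admit $\nu=0$, and then ask only that $\sup_m|\omega_m|$ be locally bounded in time and that $\langle G_n\rangle<\infty$ for every $n$.

Define

$$\epsilon=\langle P\rangle,\qquad\chi=\langle P^2\rangle/\epsilon^2\ge1,\qquad R=\epsilon^{1/3}/\nu,\qquad n_0=\max(n_f,J).$$

We suppose $\epsilon>0$. The number $R$ is the Reynolds number. For white noise, $\epsilon$ is fixed by the force and $\chi=1$. Steady solutions also have $\chi=1$. For a bounded force, the Cauchy–Schwarz inequality gives

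$$\chi\le4\,\epsilon^{-2}\langle G_{n_f}\rangle\,\sup_t\sum_{m=1}^{n_f}|f_m|^2 .\tag{6}$$

For $n\ge n_f$, the balance of $G_n$ reads

$$dG_n=(P-\Pi_n-D_n)\,dt+dY,\qquad D_n=2\nu\sum_m4^mg_{n,m}z_m .\tag{7}$$

In case (b), $Y=0$. In case (a), $dY=2\sum_m(1-4^{-m})\sigma_m\mathrm{Re}(\omega_m^*d\beta_m)$, a martingale whose quadratic variation grows at a rate $Q\le4\epsilon G_{n_f}$. Neither $P$ nor $Y$ depends on $n$, and $D_n\ge0$ increases with $n$.

For $\nu>0$, integrate (7) over a unit time and let $n\to\infty$. Along each path $H_n\to0$ boundedly, so the flux term vanishes by (4). Taking the mean afterwards, we find

$$\epsilon=2\nu\sum_m(4^m-1)\langle z_m\rangle .\tag{8}$$

Thus $\epsilon$ is the mean viscous dissipation of enstrophy, less the viscous dissipation of energy $2\nu\langle\Omega\rangle$. Since $16^mg_{n,m}\le4^n(4^m-1)$, the Cauchy–Schwarz inequality and (8) give

$$\langle D_n\rangle\le\big(2\nu k_n^2\,\epsilon\,\langle G_n\rangle\big)^{1/2}.\tag{9}$$

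This is trivially true also for $\nu=0$.

Our method is to slide a barrier under the graph of $m\mapsto G_m$ until the two touch. Let $u(0)=0<u(1)<u(2)<\dots$, and fix $n$ and $L\ge1$ with $n-L\ge n_0$. Put

$$M=u(L),\qquad V=\min_{0\le h\le L}\big[G_{n-h}+u(h)\big],\qquad X=\max(M-V,0).$$

Then $0\le V\le G_n$ and $0\le X\le M$. From now on $h$ denotes the smallest minimizer, and $m=n-h$ is the shell of contact. Both are random.

**Lemma 2.** *Whenever $X>0$, we have $h<L$ and*

$$G_n-G_m\ge u(h),\qquad G_m-G_{m-l}\le u(h+l)-u(h)\quad(1\le l\le m).\tag{10}$$

*Moreover,*

$$\langle XP\rangle\le\langle X|\Pi_m|\rangle+M\langle D_n\rangle+2\epsilon\langle G_{n_f}\rangle .\tag{11}$$

*Proof.* If $V<M$, then $u(h)<u(L)$, so $h<L$. For $L<h'\le n$ we have $G_{n-h'}+u(h')>M>V$. Hence $h$ minimizes over the whole range $0\le h'\le n$, and this gives (10).

By (7), each function $G_{n-h'}-\int P\,dt-Y$ with $0\le h'\le L$ is absolutely continuous in time. A minimum of finitely many such functions is absolutely continuous, and almost everywhere has the derivative of any function attaining it. Consequently

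$$dV=(P-\Pi_m-D_m)\,dt+dY .$$

The function $\max(M-v,0)^2$ has a Lipschitz derivative, so Itô's formula applies:

$$dX^2=-2X\,dV+\mathbf 1_{X>0}\,Q\,dt .$$

The product $X\Pi_m$ is bounded, by (4) and (10). Thus all terms are integrable, and the stochastic integral has mean zero. Stationarity gives

$$\langle X(P-\Pi_m-D_m)\rangle=\tfrac12\langle\mathbf 1_{X>0}Q\rangle .$$

We obtain (11) from $XD_m\le MD_n$ and $Q\le4\epsilon G_{n_f}$. ∎

A cubic barrier gives our main result. Let $\Gamma_1=8\sqrt3\,\sum_l\bar t_l(l+2)^{3/2}$.

**Theorem 1.** *Consider any stationary state of (2). Let $L\ge1$ and $n-L\ge n_0$. Suppose that $B\ge\langle G_n\rangle$ and $128\,\nu k_n^2B\le\epsilon$. Put $W=H_{n-L+1}+\dots+H_n$ and $M=16\chi B$. Then*

$$\langle W\rangle\ \ge\ \langle\min(W,M)\rangle\ \ge\ \frac{\epsilon\,L^{3/2}}{2\Gamma_1\sqrt M}.\tag{12}$$

*Proof.* Take $u(h)=\kappa h(h+1)(h+2)$, with $\kappa$ fixed by $u(L)=M$. Then $\kappa\le M/L^3$. We first estimate $\Pi_m$ when $X>0$.

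By (10), $H_m\le u(h+1)-u(h)=3\kappa(h+1)(h+2)$, and so $hH_m\le3u(h)$. The sum $u(h)+H_m$ is at most $u(h+1)\le M$. By (10) it is also at most $G_n-G_{m-1}\le W$. Hence

$$(h+1)H_m\le3\big(u(h)+H_m\big)\le3\min(W,M).\tag{13}$$

Next, $m>n_0\ge J$, so (10) gives, for $1\le l\le J$,

$$H_{m-l}\le G_m-G_{m-l-1}\le3\kappa\sum_{b=1}^{l+1}(h+b)(h+b+1)\le(h+1)^2u(l+1)\le\kappa(h+1)^2(l+2)^3 .$$

Inserting this and (13) in (4), we get

$$|\Pi_m|\le\Gamma_1\sqrt{M/L^3}\;\min(W,M)\qquad\text{when }X>0.\tag{14}$$

Now consider the other terms of (11). We have $X=M-\min(V,M)$ and $\min(V,M)^2\le MG_n$. Therefore

$$\langle XP\rangle\ge M\epsilon-\sqrt{MB}\,\sqrt\chi\,\epsilon=\tfrac34M\epsilon .$$

By (9), $\langle D_n\rangle\le\epsilon/8$. Also $2\langle G_{n_f}\rangle\le2B\le M/8$. Thus (11) and (14) give

$$\tfrac12M\epsilon\le M\,\Gamma_1\sqrt{M/L^3}\,\langle\min(W,M)\rangle,$$

which is (12). ∎

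The longest window gives the lower half of Kraichnan's law.

**Corollary 1.** *In every stationary state, for all $n>n_0$,*

$$\langle G_n\rangle\ \ge\ \epsilon^{2/3}\min\Big\{c\,(n-n_0),\ \frac{R}{128\,k_n^2}\Big\},\qquad c=\tfrac14(\chi\Gamma_1^2)^{-1/3}.\tag{15}$$

*Proof.* Suppose $\langle G_n\rangle$ is below the second alternative. Then Theorem 1 applies with $B=\langle G_n\rangle$, which is positive because $\epsilon>0$. Take $L=n-n_0$. Since $W\le G_n$, we obtain $B^{3/2}\ge\epsilon L^{3/2}/(8\Gamma_1\sqrt\chi)$. ∎

For bounded $\chi$, the linear bound thus holds up to $k_n^2\sim R/\log R$. This is all but $O(\log\log R)$ of the $\frac12\log_2R$ octaves of the classical inertial range. In particular $\langle\Omega\rangle\ge c'\epsilon^{2/3}\log R$ for large $R$, with $c'>0$ independent of $\nu$. With a prefactor independent of viscosity, even the logarithmically corrected spectrum $k^{-3}(\log k)^{-1/3}$ of [17] is too steep for these models.

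The shortest window shows how fast the prefactor of a steeper power law has to grow.

**Corollary 2.** *Let $\alpha>0$ and $1\le R<\infty$. Suppose that $\langle z_l\rangle\le A\,\epsilon^{2/3}2^{-\alpha l}$ for all $l\ge1$. Then*

$$\chi A^{3+\alpha}\ge c_\alpha R^{\alpha},\tag{16}$$

*where $c_\alpha>0$ depends only on $\alpha$, $n_0$ and $\Gamma_1$.*

*Proof.* Put $A'=A/(2^\alpha-1)$ and $B=A'\epsilon^{2/3}$, so that $\langle G_n\rangle\le B$ for all $n$. Let $n$ be the largest integer with $128A'4^n\le R$. Then $4^n>R/(512A')$.

If $n\le n_0$, then $A'>4^{-n_0}R/512$, and (16) follows. Otherwise apply Theorem 1 with $L=1$. Since $\langle H_n\rangle\le A\epsilon^{2/3}2^{-\alpha n}$, it gives

$$64\,\Gamma_1^2\,\chi A^2A'\ge4^{\alpha n}>\big(R/512A'\big)^{\alpha}.$$

This again implies (16). ∎

The $k^{-3.05}$-law, with a prefactor independent of $R$, is therefore false at large $R$ in every model (2) driven by white noise. By (6), it is also false for bounded forces, provided $\epsilon$ stays away from zero. There is no conflict with the data of [2]. For $\alpha=0.05$, (16) asks $A$ to grow as $R^{1/61}$, which is about a factor two over nineteen decades.

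We turn to the steeper sub-range seen in [2], and to intermittency. Take $L=1$ and $B=\langle\Omega\rangle$ in Theorem 1, and let $0<s\le1$. We use $\min(H_n,M)\le H_n^sM^{1-s}$ for the lower bound and Jensen's inequality for the upper one. For $n>n_0$ and $128\,\nu k_n^2\langle\Omega\rangle\le\epsilon$, the result is

$$\frac{\epsilon}{2\Gamma_1}\big(16\chi\langle\Omega\rangle\big)^{s-3/2}\le\langle H_n^s\rangle\le\langle\Omega\rangle^s .\tag{17}$$

With $s=1$, the spectrum $\langle H_n\rangle$ varies over this range by at most a factor $8\Gamma_1\sqrt\chi\,\langle\Omega\rangle^{3/2}/\epsilon$. Suppose, for instance, that $\chi$ is bounded and that $\langle\Omega\rangle/\epsilon^{2/3}$ grows as a power of $\log R$, as predicted in [4]. Then a slope $3+\alpha$ can last for only $O(\alpha^{-1}\log\log R)$ octaves of this range. More generally, (17) gives at once:

**Corollary 3.** *Consider stationary states with $R\to\infty$, for which $\chi$ and $\langle\Omega\rangle/\epsilon^{2/3}$ are at most $R^{o(1)}$. Fix $0<s\le1$ and $0<\xi<\frac12$. Then, uniformly for $R^{\xi}\le k_n^2\le R^{1-\xi}$,*

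$$\Big\langle\Big(\sum_{l\ge n}|U_l|^2\Big)^s\Big\rangle=\epsilon^{2s/3}\,k_n^{-2s+o(1)} .$$

Under this hypothesis the spectral exponent is exactly 3, and the structure functions of orders up to two have no intermittency corrections.

The order of the bound (15) cannot be improved. We show this with steady solutions, using the linear relation between triple products known from the GOY model [18].

**Theorem 2.** *Let $J=1$, $t_1>0$, and $f_0=-F\omega_0$ with $F>0$. For every sufficiently small $\nu>0$ there are constant forces on shells 1 and 2, bounded uniformly in $\nu$, and a steady solution of the infinite chain with the following properties. The flux $\epsilon$ is bounded above and below independently of $\nu$. For an integer $N$ with $4^N$ of order $1/\nu$, the ratio $z_n/(5\epsilon/6t_1)^{2/3}$ lies in $[\frac13,16]$ for $1\le n\le N$, and is at most $16^{N+1-n}$ for $n>N$.*

*Proof.* Put $\omega_n=-iv_n$ with $v_n>0$, and $\mu=5\nu/t_1$. After multiplication by $v_n$, the steady equation for $n\ge3$ becomes

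$$\vartheta_{n+1}-5\vartheta_n+4\vartheta_{n-1}=\mu4^nv_n^2,\qquad\vartheta_n=v_{n-1}v_nv_{n+1}.$$

Substitution shows that it is satisfied if $\vartheta_n=\frac\mu3\sum_{l>n}(4^l-4^n)v_l^2$ for $n\ge2$. We first construct a positive sequence $(w_n)_{n\in\mathbb Z}$ with

$$w_{n-1}w_nw_{n+1}=\theta_n,\qquad\theta_n:=\frac13\sum_{l>n}(4^l-4^n)w_l^2 .\tag{18}$$

*The dissipation range.* Set $w_0=w_1=1$ and $w_{n+1}=x_1\cdots x_n$. For $n\ge1$, equation (18) reads

$$x_n=\frac{w_{n-1}}{4^nc_n},\qquad c_n=1+\frac13\sum_{l\ge2}(4^l-1)(x_{n+1}\cdots x_{n+l-1})^2 .$$

The right-hand side defines a continuous map of the compact convex set $\prod_{n\ge1}[0,4^{-n}]$ into itself. It has a fixed point by the Schauder–Tychonoff theorem. By induction, all $x_n$ at the fixed point are positive. Moreover $w_n\le4^{1-n}$ for $n\ge1$. Hence $\theta_1=w_2\le\frac14$ and $Z:=\sum_{l\ge1}w_l^2\le\frac{16}{15}$.

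*The inertial range.* For $n=0,-1,\dots$, define $w_{n-1}$ recursively by (18). We have

$$\theta_{n-1}-\theta_n=4^{n-1}\sum_{l\ge n}w_l^2>0 .$$

Thus $w_{-1}=\theta_0\ge1$, and $w_{n-1}=w_{n+2}\,\theta_n/\theta_{n+1}\ge w_{n+2}$ for $n\le-1$. It follows that $w_n\ge1$ for $n\le1$, and so $w_{n-1}\le\theta_n$ for $n\le0$. If $n\le0$ and $w_l\le4$ for all $l\ge n$, then

$$\theta_n\le\theta_1+Z+\sum_{l\le0}4^{l-1}\big(Z+1+16|l|\big)\le\frac14+\frac{16}{15}+\frac{31}{45}+\frac{16}9<4 .$$

By induction, $1\le w_n\le4$ and $1\le\theta_n\le4$ for all $n\le0$.

*Rescaling.* Choose $N$ so that $\Lambda=\mu4^N$ lies in $[1,4)$, and put $v_n=\Lambda w_{n-N}$ for $n\ge1$. The steady equations then hold for $n\ge3$. The equation for $n=0$ gives $v_0=t_1v_1v_2/(5(F+\nu))$. Those for $n=1,2$ define the forces, which are uniformly bounded. By (8), $\epsilon=\frac65t_1\Lambda^3\theta_{-N}$. The ratio in the theorem is therefore $w_{n-N}^2/\theta_{-N}^{2/3}$, and the stated bounds follow. ∎

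These solutions have $G_n=O(n)$ and $\Omega=O(\log R)$, matching (15). We make no claim about their stability.

Let us now consider models other than (2). Allow any quadratic couplings with uniformly bounded coefficients, within triads $p<q<r\le p+J+1$, each of which conserves energy and enstrophy. The Sabra model in its two-dimensional regime is an example. Only triads with $p<n<r$ contribute to $\Pi_n$. For $n>J$, each shell in such a triad satisfies $z_l\le\frac43\,4^{J}(G_n-G_{n-J-1})$. Hence

$$|\Pi_n|\le\mathrm{const}\cdot(G_n-G_{n-J-1})^{3/2}.$$

This estimate can replace (4) in the proofs of (8), (9) and Lemma 2. It also provides a constant $\Gamma$ such that, for all $\rho>0$ and $n>J$,

$$G_n-G_{n-l}\le l\rho\ \text{ for all }1\le l\le n\quad\Longrightarrow\quad|\Pi_n|\le\Gamma\rho^{3/2}.\tag{19}$$

**Theorem 3.** *Take any such model, and a stationary state in which $P$ is constant, for instance one driven by white noise. Let $n>n_0$, $0<\gamma<1$ and $\delta=(2\nu k_n^2\langle G_n\rangle/\epsilon)^{1/2}$. Then*

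$$\langle G_n\rangle\ge\Big(1-\frac{\delta}{1-\gamma}\Big)\Big(\frac{\gamma\epsilon}{\Gamma}\Big)^{2/3}(n-n_0)-\frac{2\langle G_{n_f}\rangle}{1-\gamma}.\tag{20}$$

*For the models (2), one may take $\Gamma=\frac8{\sqrt3}\sum_l\bar t_l$.*

*Proof.* Use the linear barrier $u(h)=\rho h$, with $\rho=(\gamma\epsilon/\Gamma)^{2/3}$ and $L=n-n_0$. By (10) and (19), $|\Pi_m|\le\gamma\epsilon$ when $X>0$. Then (11) and (9) give

$$(1-\gamma)\langle X\rangle\le M\delta+2\langle G_{n_f}\rangle .$$

Since $X\ge M-G_n$, this proves (20).

To evaluate $\Gamma$ for (2), assume the premise of (19) and put $x=H_n\le\rho$. For $1\le l\le J$,

$$H_{n-1}+\dots+H_{n-l}\le(l+1)\rho-x\le l(2\rho-x).$$

The $\bar t_l$ are non-increasing, so summation by parts gives $\sum\bar t_lH_{n-l}\le(2\rho-x)\sum\bar t_l$. By (4) and the Cauchy–Schwarz inequality, $|\Pi_n|\le\Gamma x\sqrt{2\rho-x}\le\Gamma\rho^{3/2}$. ∎

Take $\gamma=\frac12$ in (20), use $G_{n_f}\le G_n$, and distinguish the cases $\delta\le\frac14$ and $\delta>\frac14$. This yields

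$$\langle G_n\rangle\ge\min\Big\{\frac1{10}\Big(\frac{\epsilon}{2\Gamma}\Big)^{2/3}(n-n_0),\ \frac{\epsilon}{32\,\nu k_n^2}\Big\}.$$

So the lower half of Kraichnan's law is universal among finite-range triad models with these two integrals.

We end with the Kolmogorov–Kraichnan constant $C$ of (1).[^1] Consider states with constant $P$, along which $n\to\infty$ and $nk_n^2/R\to0$. Suppose that the forced shells hold a vanishing share of the enstrophy, $\langle G_{n_f}\rangle=o(n\epsilon^{2/3})$, and that $\langle G_n\rangle/(n\epsilon^{2/3})\to C<\infty$. Then $\delta\to0$. Letting $\gamma\to1$ in (20), we obtain

$$C\ge\Gamma^{-2/3}.\tag{21}$$

For comparison, take the infinite chain (2) with $\nu=0$ and $t_1\ge t_2\ge\dots\ge t_J\ge0$. It has the exact solution $\omega_n=-iw$, with $w>0$ constant, maintained by constant forces on the shells $n\le J$. Here $G_n=nw^2$, and (5) gives

$$\epsilon=\Gamma_0w^3,\qquad\Gamma_0=2\sum_jt_j\big(1-(j+1)a_j\big)\ge\frac65\sum_jt_j .$$

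The infimum of $C$ thus lies between $\Gamma^{-2/3}$ and $\Gamma_0^{-2/3}$. Their ratio is at most $(20/3\sqrt3)^{2/3}<2.5$. The five coefficients listed in [2] give $\sum t_j=0.648$, $\Gamma=2.99$ and $\Gamma_0=1.02$, so the infimum lies between $0.48$ and $0.99$.

We have not proved a matching upper bound for randomly forced states. The heuristic theory of [4] suggests that none holds, since it predicts $\langle\Omega\rangle\sim\epsilon^{2/3}(\log R)^{5/3}$. That prediction is consistent with all the bounds above, and remains open.

[^1]: The values 6 to 10 quoted in [2] refer to another normalization of the shell energy, and should not be compared directly with the numbers below.

## References

[1] R. H. Kraichnan, Phys. Fluids **10**, 1417 (1967).

[2] P. Frick and E. Aurell, *On spectral laws of 2D-turbulence in shell models*, Europhys. Lett. **24**, 725 (1993).

[3] P. G. Frick, Magnetohydrodynamics **19**, 48 (1983).

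[4] E. Aurell, G. Boffetta, A. Crisanti, P. Frick, G. Paladin and A. Vulpiani, Phys. Rev. E **50**, 4705 (1994); arXiv:chao-dyn/9405006.

[5] P. D. Ditlevsen and I. A. Mogensen, Phys. Rev. E **53**, 4785 (1996).

[6] T. Gilbert, V. S. L'vov, A. Pomyalov and I. Procaccia, Phys. Rev. Lett. **89**, 074501 (2002).

[7] F. Tuteri, S. Chibbaro and A. Alexakis, arXiv:2603.11892 (2026).

[8] P. Constantin, B. Levant and E. S. Titi, Physica D **219**, 120 (2006); Phys. Rev. E **75**, 016304 (2007).

[9] D. Barbato, M. Barsanti, H. Bessaih and F. Flandoli, J. Stat. Phys. **125**, 677 (2006).

[10] S. Friedlander, N. Glatt-Holtz and V. Vicol, arXiv:1404.1098 (2014).

[11] P.-L. Sulem and U. Frisch, J. Fluid Mech. **72**, 417 (1975).

[12] C. V. Tran, *Constraints on inertial range scaling laws in forced two-dimensional Navier–Stokes turbulence*, Phys. Fluids **19** (2007).

[13] M. G. Crandall and P.-L. Lions, Math. Comp. **43**, 1 (1984).

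[14] J. Bedrossian, A. Blumenthal and S. Punshon-Smith, arXiv:1911.11014 (2019).

[15] R. Fjørtoft, Tellus **5**, 225 (1953).

[16] E. Gkioulekas and K. K. Tung, J. Fluid Mech. **576**, 173 (2007).

[17] R. H. Kraichnan, J. Fluid Mech. **47**, 525 (1971).

[18] L. Kadanoff, D. Lohse, J. Wang and R. Benzi, Phys. Fluids **7**, 617 (1995); N. Schörghofer, L. Kadanoff and D. Lohse, Physica D **88**, 40 (1995).
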